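# A short proof of the de Finetti representation of the $(\theta,\alpha,\beta)$ scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacallado, Favaro and Trippa showed that their $(\theta,\alpha,\beta)$ scheme, a reinforced random walk on an uncountable space, is a mixture of recurrent reversible Markov chains. We give a short proof for the full range of parameters and initial weights. It uses one symmetry: reversing a closed stretch of the trajectory does not change its law. After an application of the classical de Finetti theorem, this symmetry yields both the Markov property and detailed balance. The proof needs neither de Finetti's theorem for Markov chains nor an auxiliary Markov exchangeable process.

## 1. Introduction

A simulated protein moves reversibly among conformations, and a longer simulation may find conformations that were never seen before. Bayesian prediction for such data calls for a prior on reversible Markov chains with an unknown set of states.

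For a fixed finite graph, Diaconis and Rolles [5] obtained a conjugate prior from the linearly edge-reinforced random walk. Bacallado, Favaro and Trippa [2] introduced the $(\theta,\alpha,\beta)$ scheme, in which the walk also draws new states from a diffuse distribution. Their main result, on which their prior rests, is that the scheme is a mixture of recurrent reversible Markov chains whose new states have independent random locations ([2], Propositions 3.2 and 3.3). This is the result we reprove. Their sufficientness characterization, which takes a mixture representation as a hypothesis, is not treated here.

The usual tool for such results is the theorem of Diaconis and Freedman [4], by which a recurrent Markov exchangeable process on a countable set is a mixture of Markov chains. Rolles [10] gave a version for reversible chains. Later work on countable spaces includes predictive criteria [7], the transient case [8], and explicit mixing measures for further reinforced walks on finite graphs [3]. Fortini, Ladelli, Petris and Regazzini [6] characterized mixtures through arrays of successor states, including mixtures with atomic kernels on general spaces.

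The scheme does not live on a fixed countable set, and numbering its states in order of discovery destroys Markov exchangeability. The proof in [2], the only one we know for this scheme, therefore splits the trajectory in two and labels one half by a limiting procedure applied to the other. It then checks the hypotheses of [4] for the relabeled process, and proves reversibility separately.

We condition first and label last. Given the limiting distribution of its excursions, the scheme is confined to a countable set, because a state of conditional probability zero could not recur. The reversal of a single loop then gives the Markov property.

Section 2 recalls the scheme and its recurrence. Section 3 introduces loop reversal and states the representation. Section 4 compares the argument with earlier ones. The proofs are in the Appendix.

## 2. The $(\theta,\alpha,\beta)$ scheme

Let $\mathcal X$ be a Polish space with a diffuse probability measure $\mu$, and let $\zeta$ be an extra vertex. The initial weights are a symmetric function $g_0\ge0$ on $(\mathcal X\cup\{\zeta\})^2$. As in [2], we assume that

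- the set $\mathcal S=\{x\in\mathcal X:g_0(x,\zeta)>0\}$ is countable and $\sum_x g_0(x,\zeta)<\infty$;
- finitely many pairs in $\mathcal X^2$ have positive weight, and all of them lie in $\mathcal S^2$.

The parameters are $\theta=g_0(\zeta,\zeta)\ge0$, $\alpha\in[0,1)$ and $\beta\in[0,1]$. We write $g$ for the current weights, and $g(u)=\sum_{v\in\mathcal X\cup\{\zeta\}}g(u,v)$.

**Definition 2.1** ([2]). The scheme $X=(X_n)_{n\ge1}$ starts at a fixed state $o\in\mathcal S$. From $x$ it passes to a state $y\in\mathcal X$ in one of three ways.

(a) A *direct* transition to $y$ has probability $g(x,y)/g(x)$. It adds $1+\mathbf 1_{x=y}$ to $g(x,y)$.

(b) A *mediated transition without discovery* to $y$ has probability
$$\frac{g(x,\zeta)}{g(x)}\cdot\frac{g(y,\zeta)+\beta\mathbf 1_{x=y}}{\beta+g(\zeta)}.$$
It adds $(1-\beta)(1+\mathbf 1_{x=y})$ to $g(x,y)$, then $\beta$ to $g(x,\zeta)$, then $\beta$ to $g(y,\zeta)$.

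(c) A *mediated transition with discovery* has probability
$$\frac{g(x,\zeta)}{g(x)}\cdot\frac{g(\zeta,\zeta)}{\beta+g(\zeta)}.$$
It draws $y$ from $\mu$, and adds $1-\beta$ to $g(x,y)$, $\beta$ to $g(x,\zeta)$, $(1-\alpha)\beta$ to $g(y,\zeta)$ and $\alpha\beta$ to $g(\zeta,\zeta)$.

The *pattern* $d(x)$ of a sequence $x$ is obtained by keeping the entries in $\mathcal S$ and replacing the $k$th distinct value outside $\mathcal S$ by the label $k\in\mathbb N$. Put $Z=d(X)$.

Let $T_1,T_2,\ldots$ be i.i.d. with law $\mu$, independent of everything else, and set $T_s=s$ for $s\in\mathcal S$. For a sequence $Y$ in $\mathcal S\sqcup\mathbb N$, write $T_Y=(T_{Y_n})_{n\ge1}$. Then
$$X\overset{d}{=}T_Z,\qquad\text{and}\qquad T_Y\overset{d}{=}T_{d(Y)}\ \text{ for every } Y \text{ independent of } T.\tag{2.1}$$
The first identity holds because the discoveries are a.s. distinct and outside $\mathcal S$, and their locations do not enter the transition probabilities. The second holds because distinct terms of an i.i.d. sequence are i.i.d. in any order.

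**Proposition 2.1.** *Almost surely, $X$ visits every state of $\mathcal S$ and every discovered state infinitely often. It makes infinitely many discoveries if $\theta>0$, and none if $\theta=0$.*

## 3. de Finetti representation by loop reversal

**Definition 3.1.** For $i<j$, the *loop reversal* $R_{ij}$ acts on a sequence $x$ as follows. If $x_i=x_j$, it replaces $x_i,x_{i+1},\ldots,x_j$ by $x_j,x_{j-1},\ldots,x_i$. Otherwise it does nothing. A process is *loop reversible* if every $R_{ij}$ preserves its law.

The $R_{ij}$ are measurable involutions. There are only countably many of them, even when the state space is uncountable.

Beyond elementary probability, we use only the following classical result; see [1].

**Theorem 3.1** (de Finetti). *The empirical measures of an infinite exchangeable sequence in a Polish space converge weakly, almost surely, to a random probability measure $\nu$. Given $\nu$, the sequence is i.i.d. with law $\nu$.*

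We call $\nu$ the *directing measure*. The theorem will be applied to the *blocks* $H_1,H_2,\ldots$ of $X$. The block $H_r$ is the stretch from the $r$th to the $(r+1)$th visit to $o$, with both ends included. It takes values in the Polish space $\bigsqcup_n\mathcal X^n$.

**Proposition 3.1.** *The $(\theta,\alpha,\beta)$ scheme is loop reversible.*

**Example 3.1.** The map $R_{2,6}$ sends $(o,1,2,2,3,1,o,2)$ to $(o,1,3,2,2,1,o,2)$, whose pattern is $(o,1,2,3,3,1,o,3)$. So $Z$ is as likely to begin with the first of these sequences as with the last.

The next proposition makes no reference to reinforcement. A transition matrix $K$ is *reversible* if $\pi(x)K(x,y)=\pi(y)K(y,x)$ for some function $\pi$ with values in $(0,\infty)$.

**Proposition 3.2.** *Let $X$ be a loop reversible process on a Polish space, with $X_1=o$, that a.s. returns infinitely often to every state it visits. Then its blocks are exchangeable. Given their directing measure $\nu$, the process is a.s. an irreducible, recurrent and reversible Markov chain on a countable set $V$, which depends on $\nu$.*

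**Remark 3.1.** Returns to $o$ alone would not suffice. The process $(o,T_1,T_1,o,T_2,T_2,\ldots)$ is loop reversible, but it is not a mixture of Markov chains.

Numbering the points of $V$ gives the representation in the form stated in [2].

**Theorem 3.2** (Bacallado, Favaro and Trippa). *Let $X$ be a $(\theta,\alpha,\beta)$ scheme. There is a random stochastic matrix $P$ on $\mathcal S\sqcup\mathbb N$, almost surely recurrent and reversible, with the following property. If $W$ is independent of $T$ and*
$$\Pr(W_1=w_1,\ldots,W_n=w_n)=\mathbf 1_{w_1=o}\,\mathbb E\prod_{i=1}^{n-1}P(w_i,w_{i+1})\tag{3.1}$$
*for all $n$ and $w_1,\ldots,w_n$, then $T_W\overset{d}{=}X$.*

**Remark 3.2.** The proof also identifies $P$. For each state $k$ visited by $Z$, one can take
$$P(k,l)=\lim_{n\to\infty}\frac{\#\{i\le n:Z_i=k,\ Z_{i+1}=l\}}{\#\{i\le n:Z_i=k\}}.\tag{3.2}$$
Unvisited states occur only when $\theta=0$, and are made absorbing.

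## 4. Discussion

Several ingredients come from earlier work. The proof of Proposition 2.1 is a condensed form of the one in [2]. The grouping of factors in the proof of Proposition 3.1 is also from [2] (Appendix and Section 6). Indexing transitions by edge rather than by time turns their bijection between latent sequences into the identity. Conditioning until the blocks are i.i.d., and then verifying the Markov property, is the strategy of Diaconis and Freedman ([4], Theorem 7 and Proposition 15). The link between undirected transition counts and reversible mixtures is due to Rolles [10], and [2] also derives reversibility by reversing a block. Loop reversals appear in Kotzig's work on Euler tours [9].

The simplification is that loop reversal can be applied on $\mathcal X$ itself and survives the conditioning, after which recurrence makes the state space countable. This removes four parts of the original proof:

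1. the splitting into odd and even blocks, and the limit that defines the labels;
2. the proof that the relabeled process is Markov exchangeable, which relies on the combinatorial fact that block transpositions connect all paths with the same initial state and transition counts ([4], Proposition 27);
3. the appeal to de Finetti's theorem for Markov chains, whose place is taken by the identity (A.1);
4. the second symmetry computation and the predictive limit used for reversibility.

The reinforcement rules enter only through (2.1) and Propositions 2.1 and 3.1. The argument therefore applies to any other species sampling scheme with these properties.

## Appendix: Proofs from Sections 2 and 3

**Proof of Proposition 2.1.** Regard a mediated transition as two moves, $x\to\zeta\to y$. The second move selects the edge $\{\zeta,y\}$ in case (b), and $\{\zeta,\zeta\}$ in case (c).

Weights never decrease, and $g(u)$ grows by at most $2$ between consecutive moves out of $u$. Suppose that at some time $g(u)=C$ and an edge at $u$ has weight $c>0$. The $r$th later move out of $u$ selects that edge with conditional probability at least $c/(C+2r)$, and these bounds have infinite sum. There are countably many times and edges to consider. Hence, almost surely, if $u$ is visited infinitely often, then every edge at $u$ that ever has positive weight is selected infinitely often.

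Some vertex is visited infinitely often: if $\zeta$ is not, the walk is eventually confined to finitely many edges. Moreover, the edges that ever have positive weight form a connected graph. Indeed, $\mathcal S$ is joined to $\zeta$, and a discovered state is joined to its predecessor if $\beta<1$ and to $\zeta$ if $\beta=1$. So every vertex of this graph is visited infinitely often. The edge $\{\zeta,\zeta\}$ is then selected infinitely often if $\theta>0$. If $\theta=0$, its weight stays zero. $\square$

**Proof of Proposition 3.1.** For a path $z=(z_1,\ldots,z_n)$ in $\mathcal S\sqcup\mathbb N$ with $z_1=o$, let $p(z)$ be the probability that $Z$ begins with $d(z)$. We show that $p(z)$ depends only on the number of crossings of each undirected edge and the number of departures from each state. Loop reversals preserve these counts. It follows that $d(R_{ij}Z)\overset d=Z$, and then $R_{ij}X\overset d=X$ by (2.1).

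Write $(e,r)$ for the $r$th crossing of the edge $e=\{x,y\}$, where $x=y$ is allowed. Set $g_0(e)=0$ if $e$ has an end outside $\mathcal S$. We split $p(z)$ according to the set $M$ of mediated crossings. This set must contain the first crossing of every crossed edge with $g_0(e)=0$. It determines the type of each transition, since the discoveries are the first arrivals at states outside $\mathcal S$.

The term for $M$ is a product of the fractions in Definition 2.1. A direct crossing $(e,r)$ contributes the numerator
$$g_0(e)+(1+\mathbf 1_{x=y})\sum_{s<r}\bigl(1-\beta\mathbf 1_{(e,s)\in M}\bigr).$$
All other numerators and denominators run through the following arithmetic progressions.

| Factor | Occurs once for each | First value | Increment |
|---|---|---|---|
| $g(x)$ | departure from $x$ | $g_0(x)+\mathbf 1_{x\ne o}$ if $x\in\mathcal S$, otherwise $1-\alpha\beta$ | $2$ |
| $\beta+g(\zeta)$ | crossing in $M$ | $\beta+g_0(\zeta)$ | $2\beta$ |
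| $g(\zeta,\zeta)$ | distinct state of $z$ outside $\mathcal S$ | $\theta$ | $\alpha\beta$ |
| $g(x,\zeta)$ | end at $x$ of a crossing in $M$, except the first such end if $x\notin\mathcal S$ | $g_0(x,\zeta)$ if $x\in\mathcal S$, otherwise $(1-\alpha)\beta$ | $\beta$ |

In the last row, a mediated transition $x\to x$ has two ends at $x$. It contributes the two consecutive terms $g(x,\zeta)$ and $g(x,\zeta)+\beta$.

Thus the counts determine both the possible sets $M$ and the term for each $M$. They therefore determine $p(z)$. $\square$

**Proof of Proposition 3.2.** *Conditioning.* Reversing the stretch between the $r$th and $s$th visits to $o$ preserves the law of $X$. Indeed, on the event that these visits occur at times $i$ and $j$, the operation is $R_{ij}$, which maps that event onto itself. Reversing two adjacent blocks together, and then each one separately, swaps them. So the blocks are exchangeable, and Theorem 3.1 applies.

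Let $Q$ be the conditional law of $X$ given $\nu$. Each $R_{ij}$ changes only finitely many blocks, so it leaves their limiting empirical measure $\nu$ unchanged. Hence $(R_{ij}X,\nu)\overset d=(X,\nu)$, and $R_{ij}$ preserves $Q$ a.s. There are countably many pairs $(i,j)$. So, almost surely, under $Q$ the process is loop reversible, has i.i.d. blocks, and returns infinitely often to every state it visits. Fix such a $Q$ and work under it.

*Countability.* The set $V=\{x:Q(X_n=x)>0\text{ for some }n\}$ is countable. A fixed $x\notin V$ lies in a given block with probability zero. Since $H_r$ is independent of the later blocks, a state of $H_r$ outside $V$ would a.s. appear in none of them, contrary to recurrence. Thus $X$ stays in $V$.

*Markov property.* For finite paths in $V$, let $\bar a$ be the reversal of $a$, and let $ab$ be the concatenation, with the shared endpoint written once. Let $q(a)$ be the probability that $X$ begins with $a$. If $a$ starts and ends at $o$, then $q(ab)=q(a)q(b)$, because the blocks are i.i.d.

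Fix $x\in V$. The process returns to $o$ after visiting $x$, so we can fix paths $u,v$ from $o$ to $x$ with $q(u\bar v)>0$. Let $a$ be any path from $o$ to $x$ with $q(a)>0$, and let $b$ be any path from $x$. Reversing the loop $\bar va$ gives
$$q(u\bar v)\,q(ab)=q(u\,\bar va\,b)=q(u\,\bar av\,b)=q(u\bar a)\,q(vb).\tag{A.1}$$
For the trivial path $b=(x)$, the left side is positive. Dividing (A.1) by this case, we get
$$\frac{q(ab)}{q(a)}=\frac{q(vb)}{q(v)}.$$
The right side does not depend on $a$. Call it $K(x,y)$ when $b=(x,y)$. Then $X$ is a Markov chain on $V$ with transition matrix $K$. Every state of $V$ is accessible from the recurrent state $o$, so $K$ is irreducible and recurrent.

*Detailed balance.* Let $\pi(x)$ be the expected number of departures from $x$ in $H_1$. It is positive on $V$, since the blocks have the same law. It is finite, since $\pi(o)=1$ and from any $x\ne o$ the chain can reach $o$ before returning to $x$. By the Markov property, $\pi(x)K(x,y)$ is the expected number of transitions $x\to y$ in $H_1$. Reversing $H_1$ preserves its law, by the first paragraph applied to $Q$. Hence $\pi(x)K(x,y)=\pi(y)K(y,x)$. $\square$

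**Proof of Theorem 3.2.** By Propositions 2.1 and 3.1, Proposition 3.2 applies to the scheme. Let $Q$, $V$ and $K$ be as in its proof. Let $t_k$ be the $k$th state discovered by $X$, and set $t_s=s$ for $s\in\mathcal S$. Put $I=\mathcal S\sqcup\mathbb N$ if $\theta>0$, and $I=\mathcal S$ if $\theta=0$. An irreducible recurrent chain visits all its states, so by Proposition 2.1 the map $t$ is a.s. a bijection from $I$ onto $V$.

Set $P(k,l)=K(t_k,t_l)$ for $k,l\in I$, and make any state outside $I$ absorbing. This matrix is stochastic, recurrent and reversible. Under $Q$, the successors of each $x\in V$ are i.i.d. with law $K(x,\cdot)$. The strong law of large numbers therefore gives (3.2), which also shows that $P$ is measurable.

Given $X$, let $W$ be a Markov chain started at $o$ with transition matrix $P$. Then (3.1) holds. Given $X$, the process $t_W=(t_{W_n})_{n\ge1}$ is a Markov chain started at $o$ with matrix $K$, so it has law $Q$. Averaging over $X$ gives $t_W\overset d=X$, and so $d(W)=d(t_W)\overset d=Z$. By (2.1),
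$$T_W\overset d=T_{d(W)}\overset d=T_Z\overset d=X.\qquad\square$$

## References

[1] Aldous, D. J. (1985). Exchangeability and related topics. In *École d'Été de Probabilités de Saint-Flour XIII—1983*. Lecture Notes in Math. **1117** 1–198. Springer, Berlin.

[2] Bacallado, S., Favaro, S. and Trippa, L. (2013). Bayesian nonparametric analysis of reversible Markov chains. *Ann. Statist.* **41** 870–896.

[3] Bacallado, S., Sabot, C. and Tarrès, P. (2021). The $*$-edge-reinforced random walk. arXiv:2102.08984.

[4] Diaconis, P. and Freedman, D. (1980). de Finetti's theorem for Markov chains. *Ann. Probab.* **8** 115–130.

[5] Diaconis, P. and Rolles, S. W. W. (2006). Bayesian analysis for reversible Markov chains. *Ann. Statist.* **34** 1270–1292.

[6] Fortini, S., Ladelli, L., Petris, G. and Regazzini, E. (2002). On mixtures of distributions of Markov chains. *Stochastic Process. Appl.* **100** 147–165.

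[7] Fortini, S. and Petrone, S. (2014). Predictive characterization of mixtures of Markov chains. arXiv:1406.5421.

[8] Halberstam, N. and Hutchcroft, T. (2024). Proof of the Diaconis–Freedman conjecture on partially-exchangeable processes. arXiv:2405.20276.

[9] Kotzig, A. (1968). Eulerian lines in finite 4-valent graphs and their transformations. In *Theory of Graphs (Proc. Colloq., Tihany, 1966)* 219–230. Academic Press, New York.

[10] Rolles, S. W. W. (2003). How edge-reinforced random walk arises naturally. *Probab. Theory Related Fields* **126** 243–260.
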